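\documentclass[1p,number,sort&compress]{elsarticle}
\usepackage{amsmath, mathrsfs, amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newproof{proof}{Proof}
\newproof{mainproof}{Proof of Theorem~\ref{MainThm}}
\newcommand{\wconv}{\rightharpoonup}
\newcommand{\wsconv}{\stackrel{*}{\rightharpoonup}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Nonlinear evolution equations with exponential memory:\\
A short proof of existence via time discretisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Eikmeier, Emmrich, and Kreusler on existence of solutions and convergence of a time discretisation for $v'+Av+BKv=f$. Here $A$ is monotone and coercive, $B$ defines an inner product, $K$ is a Volterra operator with exponential kernel, and no embedding between the spaces of $A$ and $B$ is assumed. The necessary integration-by-parts formula is derived from two Steklov averages whose widths tend to zero one after the other. A single pointwise passage to the limit in the integrated scheme identifies the limits of all approximations and of their initial and final values. The same tools show that the scheme converges strongly and uniformly in time.
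\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{Problem statement and main result}

\noindent
This note deals with the problem
\begin{subequations}\label{problem}
\begin{gather}
v'+Av+BKv=f\quad\text{in }(0,T),\qquad v(0)=v_0, \label{equation}\\
(Kv)(t)=u_0+\int_0^t k(t-s)v(s)\diff s,\qquad k(s)=\lambda e^{-\lambda s}, \label{Volterra}
\end{gather}
\end{subequations}
for given $T,\lambda>0$ and data $u_0$, $v_0$, $f$. The nonlinear operator $A$ is monotone and coercive on a reflexive Banach space $V_A$, and the linear operator $B$ defines an inner product on a Hilbert space $V_B$. Both spaces lie in a Hilbert space $H$, but neither has to contain the other.

Eikmeier, Emmrich, and Kreusler~\cite[Thm.~4.2]{EEK} proved that the implicit Euler method, with a product quadrature for $K$, converges to a solution of \eqref{problem}. Our aim is a simpler proof of this result in full (Theorem~\ref{MainThm}). The obstacle is that $v$ is not known to take values in $V_B$. The terms $v'$ and $BKv$ therefore cannot be tested separately by $v$, and yet the monotonicity method needs the value of $\int_0^T\langle v'+BKv,v\rangle\diff s$. Our proof rests on two observations.

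First, we average the equation over a time window of width $h$ and test it by the average of $v$ over a window of \emph{another} width $\eps$. We then let $\eps\to0$, and only afterwards $h\to0$. In each of the two limits, every product has one fixed factor. Weak continuity in time is thus enough to obtain the integration-by-parts formula on every interval, including $[0,T]$.

Second, we pass to the limit in the \emph{integrated} scheme at each time. This identifies the limits of both prolongations, of the memory term, and of their values at $0$ and $T$ all at once.

Apart from this, we need one discrete energy inequality and Minty's trick. No energy identity or integration-by-parts theorem for weak solutions is quoted. As by-products, the growth exponent of $A$ may be any $p>1$ rather than $p>2$, and the weak* convergence shown in \cite{EEK} improves to strong convergence, uniformly in time (Corollary~\ref{Strong}).

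\subsection{Literature overview}

\noindent
The only earlier proof known to us is the original one in \cite{EEK}, where applications and the literature on Volterra equations are also surveyed. There, the integration-by-parts formula \cite[Lemma~4.3]{EEK} is obtained by rewriting the equation as one of second order for $Kv$ and applying a theorem of Strauss~\cite[Thm.~4.1]{Strauss}. The limit of the affine prolongation, the limit of the memory term, the end values of $v$, and the final value of $Kv$ are then identified by four separate arguments. The two observations above replace all of these steps. The later work of Eikmeier and Emmrich~\cite{EE} on a multivalued right-hand side quotes both the formula and the existence theorem from \cite{EEK}.

From \cite{EEK} we keep the scheme and its recursive form, the way of solving and estimating it, the statement of the formula, and its use for Minty's trick and for uniqueness. Steklov averages, and the fact that they take values in $V_B$, also appear in \cite[Sect.~5]{EEK}, in a stability proof. A single width is used there, which, as the authors point out, gives the formula only for almost all pairs of end points. Regularisation in time as a route to energy relations for weak solutions goes back at least to Lions and Strauss~\cite{LionsStrauss} and Strauss~\cite{Strauss}. Using two independent regularisation parameters is a common device in analysis, and we claim only its application here. The step from an energy identity to uniform convergence in Section~\ref{SecStrong} follows an idea used by Droniou and Eymard~\cite{DroniouEymard} for parabolic equations.

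\subsection{Organisation of the paper}

\noindent
Sections~\ref{SecNotation} and~\ref{SecAssumptions} fix the notation and the hypotheses. Section~\ref{SecMain} contains the scheme, the main theorem, and its complete proof. Uniqueness and uniform convergence, which that proof does not use, are treated in Section~\ref{SecStrong}.

\section{Notation}\label{SecNotation}

\noindent
All spaces are real. We write $X'$ for the dual of a Banach space $X$, $\langle\cdot,\cdot\rangle$ for duality pairings, $L^r(0,T;X)$ for the Bochner--Lebesgue spaces, and $r'$ for the exponent conjugate to $r$. Sums and intersections of Banach spaces carry their usual norms. The continuous and the weakly continuous functions from $[0,T]$ to $X$ form the spaces $\C([0,T];X)$ and $\C_w([0,T];X)$. The letter $c$ stands for positive constants that do not depend on the time step, and $\chi_t$ is the characteristic function of $(0,t)$.

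For $h\ne0$, the Steklov average of $w\in L^1(0,T;X)$, extended by zero, is
\[
w_h(s)=\frac1h\int_s^{s+h}w(\sigma)\diff\sigma .
\]
Averaging does not increase the norm in any $L^r(0,T;X)$. If $w\in L^r(0,T;X)$ with $r<\infty$, then $w_h\to w$ in this space as $h\to0$. Both statements also hold for the piecewise constant averages of $w$ on a uniform grid whose step tends to zero.

\section{Main assumptions and preliminary results}\label{SecAssumptions}

\noindent
A reflexive Banach space $V_A$ and a Hilbert space $V_B$ are continuously and densely embedded in a Hilbert space $H$. Their intersection $V=V_A\cap V_B$ is separable and dense in each of them. Hence all these spaces are separable and reflexive, and
\[
V\subset V_A,\,V_B\subset H=H'\subset V_A',\,V_B'\subset V' .
\]

\smallskip\noindent
{\bf Assumption~$(\mathbf A)$}
{\em The operator $A:V_A\to V_A'$ is monotone and hemicontinuous, and for some $p\in(1,\infty)$, $\mu_A,\beta_A>0$, $c_A\ge0$,
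\[
\langle Ax,x\rangle\ge\mu_A\|x\|_{V_A}^p-c_A,\qquad
\|Ax\|_{V_A'}\le\beta_A\bigl(1+\|x\|_{V_A}^{p-1}\bigr),\qquad x\in V_A .
\]}

\noindent
{\bf Assumption~$(\mathbf B)$}
{\em The operator $B:V_B\to V_B'$ is linear, bounded, symmetric, and strongly positive. In other words, $(x,y)_B:=\langle Bx,y\rangle$ is an inner product whose norm $\|\cdot\|_B$ is equivalent to that of $V_B$.}

\smallskip
A monotone hemicontinuous operator on a reflexive space is demicontinuous \cite[Propos.~26.4]{Zeidler}. By Pettis' theorem and the growth condition, $A$ therefore maps bounded subsets of $L^p(0,T;V_A)$ into bounded subsets of $L^{p'}(0,T;V_A')$. We abbreviate
\[
\X=L^p(0,T;V_A)\cap L^\infty(0,T;H),\qquad \F=L^{p'}(0,T;V_A')+L^1(0,T;H).
\]
By $w_j\wsconv w$ in $\X$ we mean weak convergence in $L^p(0,T;V_A)$ together with weak* convergence in $L^\infty(0,T;H)$. If, in addition, $g_j\to g$ in $\F$, then $\int_0^T\langle g_j,w_j\rangle\diff s\to\int_0^T\langle g,w\rangle\diff s$.

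For $u_0\in V_B$ and $w\in L^1(0,T;H)$, the function $Kw$ is absolutely continuous with values in $H$, and differentiating \eqref{Volterra} gives
\begin{equation}\label{relation}
w=\frac1\lambda(Kw)'+Kw-u_0\quad\text{almost everywhere in }(0,T).
\end{equation}
We shall also use the following standard fact (cf.~\cite[Sect.~2]{Strauss}).

\begin{lemma}\label{Weak}
Let the Hilbert space $X$ be continuously embedded in a Banach space $Y$. If $\{x_j\}$ is bounded in $X$ and $x_j\wconv x$ in $Y$, then $x\in X$ and $x_j\wconv x$ in $X$. In particular, a function on $[0,T]$ that is bounded in $X$ and continuous in $Y$ belongs to $\C_w([0,T];X)$.
\end{lemma}

\begin{proof}
Each subsequence has a further subsequence that converges weakly in $X$, and its limit can only be $x$.\qed
\end{proof}

\section{Main result: existence via time discretisation}\label{SecMain}

\noindent
From now on, Assumptions~$(\mathbf A)$ and $(\mathbf B)$ are in force, and $u_0\in V_B$, $v_0\in H$, $f\in\F$.

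\subsection{Time discretisation}

\noindent
Take positive integers $N_\ell\to\infty$ and starting values with $v^0_\ell\to v_0$ in $H$ and $u^0_\ell\to u_0$ in $V_B$. We suppress $\ell$ in $N=N_\ell$, $\tau=T/N$, $t_n=n\tau$, and in the grid values. With $v^0=v_\ell^0$, $u^0=u_\ell^0$, and $f^n=\frac1\tau\int_{t_{n-1}}^{t_n}f\diff s$, the scheme of \cite{EEK} is
\begin{equation}\label{scheme}
\frac{v^n-v^{n-1}}{\tau}+Av^n+Bu^n=f^n,\qquad
u^n=u^0+\sum_{j=1}^n\Bigl(\int_{t_{j-1}}^{t_j}k(t_n-s)\diff s\Bigr)\,v^j ,
\end{equation}
for $n=1,\dots,N$. The exponential form of $k$ gives $u^n-u^0=e^{-\lambda\tau}(u^{n-1}-u^0)+(1-e^{-\lambda\tau})v^n$, that is,
\begin{equation}\label{recursion}
v^n=\frac1{\lambda_\ell}\,\frac{u^n-u^{n-1}}{\tau}+u^n-u^0,\qquad
\lambda_\ell:=\frac{e^{\lambda\tau}-1}{\tau}\to\lambda\quad\text{as }\ell\to\infty .
\end{equation}

Let $v_\ell$, $u_\ell$, $f_\ell$ take the values $v^n$, $u^n$, $f^n$ on $(t_{n-1},t_n]$, and put $v_\ell(0)=v^0$, $u_\ell(0)=u^0$. Then $f_\ell\to f$ in $\F$, and $u_\ell$ is the discrete memory term, called $K_\ell v_\ell$ in \cite{EEK}. Let $\hat v_\ell$ be the piecewise affine interpolant of $v^0,\dots,v^N$. The energies of the problem and of the scheme are
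\[
E(x,y)=\frac12\|x\|_H^2+\frac1{2\lambda}\|y\|_B^2,\qquad
E_\ell(x,y)=\frac12\|x\|_H^2+\frac1{2\lambda_\ell}\|y\|_B^2 .
\]

\subsection{Solvability and a priori estimates for the time discrete problem}

\begin{theorem}[Time discrete problem]\label{Discrete}
The scheme \eqref{scheme} has exactly one solution $\{v^n\}_{n=1}^N\subset V$. For $n=0,\dots,N$, it satisfies
\begin{equation}\label{energydisc}
E_\ell(v^n,u^n)+\int_0^{t_n}\Bigl((u_\ell,u_\ell-u^0_\ell)_B+\langle Av_\ell,v_\ell\rangle\Bigr)\diff s
\le E_\ell(v^0_\ell,u^0_\ell)+\int_0^{t_n}\langle f,v_\ell\rangle\diff s ,
\end{equation}
as well as
\begin{equation}\label{apriori}
\|v^n\|_H+\|u^n\|_B+\|v_\ell\|_{L^p(0,T;V_A)}\le c .
\end{equation}
\end{theorem}

\begin{proof}
Step $n$ of the scheme is an equation for $v^n$ with a known right-hand side in $V'$ and the operator $\tau^{-1}I+A+(1-e^{-\lambda\tau})B:V\to V'$. This operator is hemicontinuous, strictly monotone, and coercive. By the Browder--Minty theorem \cite[Thm.~26.A]{Zeidler}, any such operator maps a separable reflexive space bijectively onto its dual.

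Testing \eqref{scheme} by $\tau v^n$ and inserting \eqref{recursion} into the term with $B$ gives
\[
(v^n-v^{n-1},v^n)_H+\frac1{\lambda_\ell}(u^n-u^{n-1},u^n)_B+\tau(u^n,u^n-u^0)_B+\tau\langle Av^n,v^n\rangle
=\int_{t_{n-1}}^{t_n}\langle f,v^n\rangle\diff s .
\]
Since $(x-y,x)\ge\frac12\|x\|^2-\frac12\|y\|^2$ for any inner product, summation yields \eqref{energydisc}.

Let $m=\max_n\|v^n\|_H$ and $f=f_0+f_1$ with $f_0\in L^{p'}(0,T;V_A')$, $f_1\in L^1(0,T;H)$. In \eqref{energydisc}, we use the coercivity of $A$ and the inequalities
\[
(u_\ell,u_\ell-u^0_\ell)_B\ge-\frac14\|u^0_\ell\|_B^2,\qquad
\langle f,v_\ell\rangle\le\frac{\mu_A}2\|v_\ell\|_{V_A}^p+c\,\|f_0\|_{V_A'}^{p'}+m\,\|f_1\|_H .
\]
This leads to $E_\ell(v^n,u^n)+\frac{\mu_A}2\int_0^{t_n}\|v_\ell\|_{V_A}^p\diff s\le c\,(1+m)$ for all $n$. In particular, $\frac12m^2\le c\,(1+m)$. Hence $m\le c$, and \eqref{apriori} follows.\qed
\end{proof}

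\subsection{Passage to the limit and existence of a solution}

\begin{theorem}[Existence via convergence]\label{MainThm}
Suppose $(\mathbf A)$ and $(\mathbf B)$, and let $u_0\in V_B$, $v_0\in H$, $f\in\F$. Problem~\eqref{problem} has a solution $v\in L^p(0,T;V_A)\cap\C_w([0,T];H)$ with $Kv\in\C_w([0,T];V_B)$, the equation being satisfied in $\F$. Along a subsequence,
\begin{gather*}
v_\ell\wsconv v\ \text{ and }\ \hat v_\ell\wsconv v\ \text{ in }L^\infty(0,T;H),\\
v_\ell\wconv v\ \text{ in }L^p(0,T;V_A),\qquad
u_\ell\wsconv Kv\ \text{ in }L^\infty(0,T;V_B).
\end{gather*}
Moreover, $v'\in\F+L^\infty(0,T;V_B')$ and, along the same subsequence,
\begin{equation}\label{derivative}
\int_0^T\langle\hat v_\ell',w\rangle\diff s\to\int_0^T\langle v',w\rangle\diff s
\quad\text{for all }w\in\X\cap L^1(0,T;V_B).
\end{equation}
\end{theorem}

We first prove the integration-by-parts formula.

\begin{lemma}\label{PartInt}
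Let $w\in L^p(0,T;V_A)\cap\C_w([0,T];H)$ be such that $z:=Kw\in\C_w([0,T];V_B)$ and $g:=w'+Bz\in\F$. Then, for all $0\le\alpha<\beta\le T$,
\begin{equation}\label{formula}
\Bigl[E(w,z)\Bigr]_\alpha^\beta+\int_\alpha^\beta(z,z-u_0)_B\diff s=\int_\alpha^\beta\langle g,w\rangle\diff s .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are additive in the interval, so we may assume that $\beta<T$ or $\alpha>0$. We take small widths $h$ and $\eps$, both positive if $\beta<T$ and both negative otherwise. The Steklov averages on $[\alpha,\beta]$ then involve only values from $[0,T]$.

On $[\alpha,\beta]$, the averages $w_h$ and $z_h$ are Lipschitz continuous with values in $H$ and $V_B$, respectively, and their derivatives are the difference quotients of $w$ and $z$. Averaging $w'+Bz=g$ and \eqref{relation} thus gives
\[
w_h'+Bz_h=g_h\quad\text{in }V',\qquad
w_\eps=\frac1\lambda z_\eps'+z_\eps-u_0\quad\text{in }H .
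\]
In the second relation, the left-hand side lies in $V_A$ and the right-hand side in $V_B$. Hence $w_\eps$ takes values in $V$, and we may test the first relation by it:
\[
(w_h',w_\eps)_H+\frac1\lambda(z_h,z_\eps')_B+(z_h,z_\eps-u_0)_B=\langle g_h,w_\eps\rangle .
\]
We add the same identity with $h$ and $\eps$ interchanged and integrate. By the product rule for Lipschitz functions,
\begin{equation}\label{twowidths}
\begin{split}
\Bigl[(w_h,w_\eps)_H+\frac1\lambda(z_h,z_\eps)_B\Bigr]_\alpha^\beta
&+\int_\alpha^\beta\Bigl((z_h,z_\eps-u_0)_B+(z_\eps,z_h-u_0)_B\Bigr)\diff s\\
&=\int_\alpha^\beta\Bigl(\langle g_h,w_\eps\rangle+\langle g_\eps,w_h\rangle\Bigr)\diff s .
\end{split}
\end{equation}

As $\eps\to0$, we have $g_\eps\to g$ in $\F$ and $z_\eps\to z$ in $L^2(0,T;V_B)$. Also $w_\eps\wsconv w$ in $\X$, because $w_\eps$ converges in $L^p(0,T;V_A)$ and is bounded in $L^\infty(0,T;H)$. At $s=\alpha$ and $s=\beta$, weak continuity gives $w_\eps(s)\wconv w(s)$ in $H$ and $z_\eps(s)\wconv z(s)$ in $V_B$. With $h$ fixed, each product in \eqref{twowidths} has one fixed factor, so \eqref{twowidths} remains true with the index $\eps$ removed. Now let $h\to0$. Again each product has one fixed factor, and the same convergences remove the index $h$. The result is twice \eqref{formula}.\qed
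\end{proof}

\begin{mainproof}
By \eqref{apriori} and the growth condition, there is a subsequence along which
\[
v_\ell\wsconv v\ \text{ in }\X,\qquad
u_\ell\wsconv u\ \text{ in }L^\infty(0,T;V_B),\qquad
Av_\ell\wconv a\ \text{ in }L^{p'}(0,T;V_A').
\]

\emph{Step 1: pointwise limits.}
For $t\in[0,T]$, let $\bar t$ be the smallest point of the $\ell$th grid with $\bar t\ge t$. The scheme says that
\begin{equation}\label{schemecont}
\hat v_\ell'=f_\ell-Av_\ell-Bu_\ell ,
\end{equation}
and its integrated form is
\begin{gather*}
\hat v_\ell(t)=v^0_\ell+\int_0^t(f_\ell-Av_\ell-Bu_\ell)\diff s,\qquad v_\ell(t)=\hat v_\ell(\bar t\,),\\
u_\ell(t)=u^0_\ell+\int_0^{\bar t}k(\bar t-s)v_\ell(s)\diff s .
\end{gather*}
Let $s_\ell\to t$ in $[0,T]$, so that also $\bar s_\ell\to t$. Then $\chi_{s_\ell}\to\chi_t$, $\chi_{\bar s_\ell}\to\chi_t$, and $\chi_{\bar s_\ell}k(\bar s_\ell-\cdot)\to\chi_t\,k(t-\cdot)$ strongly in $L^r(0,T)$ for every $r<\infty$. Since $f_\ell\to f$ in $L^1(0,T;V')$, we can pass to the limit in the integrated form after testing it by a fixed element of $V$ or $H$, respectively. We obtain
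\begin{equation}\label{pointwise}
\hat v_\ell(s_\ell),\ v_\ell(s_\ell)\wconv\tilde v(t):=v_0+\int_0^t(f-a-Bu)\diff s,\qquad
u_\ell(s_\ell)\wconv(Kv)(t)
\end{equation}
in $V'$ and in $H$, respectively. By \eqref{apriori} and Lemma~\ref{Weak}, these weak convergences even hold in $H$ and in $V_B$. So $\tilde v$ is bounded in $H$ and continuous in $V'$, while $Kv$ is bounded in $V_B$ and continuous in $H$. The same lemma gives $\tilde v\in\C_w([0,T];H)$ and $Kv\in\C_w([0,T];V_B)$.

With $s_\ell=t$, dominated convergence turns \eqref{pointwise} into $\hat v_\ell,v_\ell\wsconv\tilde v$ in $L^\infty(0,T;H)$ and $u_\ell\wsconv Kv$ in $L^\infty(0,T;V_B)$. Therefore $v=\tilde v$ and $u=Kv$ almost everywhere, and we choose these representatives. Then
\begin{equation}\label{limiteq}
v'+BKv=f-a\in\F,\qquad v(0)=v_0 .
\end{equation}

\emph{Step 2: identification of $a$.}
Lemma~\ref{PartInt}, applied to \eqref{limiteq}, shows that for all $t\in[0,T]$
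\begin{equation}\label{energy}
E(v(t),u(t))+\int_0^t\Bigl((u,u-u_0)_B+\langle a,v\rangle\Bigr)\diff s
=E(v_0,u_0)+\int_0^t\langle f,v\rangle\diff s .
\end{equation}
We compare this identity for $t=T$ with \eqref{energydisc} for $n=N$. The right-hand side of \eqref{energydisc} converges to that of \eqref{energy}. By \eqref{pointwise} with $s_\ell=T$ and the weak lower semicontinuity of norms,
\begin{align*}
\liminf_{\ell\to\infty}E_\ell(v^N,u^N)&\ge E(v(T),u(T)),\\
\liminf_{\ell\to\infty}\int_0^T(u_\ell,u_\ell-u^0_\ell)_B\diff s&\ge\int_0^T(u,u-u_0)_B\diff s .
\end{align*}
Consequently, $\limsup_{\ell\to\infty}\int_0^T\langle Av_\ell,v_\ell\rangle\diff s\le\int_0^T\langle a,v\rangle\diff s$. For every $w\in L^p(0,T;V_A)$, monotonicity now gives
\[
0\le\limsup_{\ell\to\infty}\int_0^T\langle Av_\ell-Aw,v_\ell-w\rangle\diff s\le\int_0^T\langle a-Aw,v-w\rangle\diff s .
\]
Take $w=v-ry$ with $y\in L^p(0,T;V_A)$ and $r>0$, divide by $r$, and let $r\to0$. Hemicontinuity, the growth condition, and dominated convergence yield $\int_0^T\langle a-Av,y\rangle\diff s\ge0$. As $y$ is arbitrary, $a=Av$. Thus $v$ solves \eqref{problem}, and $v'\in\F+L^\infty(0,T;V_B')$.

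Finally, \eqref{schemecont} and \eqref{limiteq} give
\[
\hat v_\ell'-v'=(f_\ell-f)-(Av_\ell-a)-B(u_\ell-u).
\]
Tested by $w\in\X\cap L^1(0,T;V_B)$, each of the three terms tends to zero. This is \eqref{derivative}.\qed
\end{mainproof}

\section{Uniqueness and uniform convergence}\label{SecStrong}

\noindent
In the following corollary, uniqueness is due to \cite[Coroll.~5.2]{EEK}, and strong continuity is also stated in \cite{EE} for the setting considered there.

\begin{cor}[Uniqueness and uniform convergence]\label{Strong}
Problem~\eqref{problem} has only one solution with the regularity stated in Theorem~\ref{MainThm}, and the whole sequences converge. Moreover, $v\in\C([0,T];H)$, $Kv\in\C([0,T];V_B)$, and
\[
\sup_{t\in[0,T]}\Bigl(\|v_\ell(t)-v(t)\|_H+\|\hat v_\ell(t)-v(t)\|_H+\|u_\ell(t)-(Kv)(t)\|_B\Bigr)\to0
\quad\text{as }\ell\to\infty .
\]
\end{cor}

\begin{proof}
Let $v_1$, $v_2$ be two solutions. We apply Lemma~\ref{PartInt}, with $0$ in place of $u_0$, to $w=v_1-v_2$ and $g=Av_2-Av_1$. This gives $\frac12\|w(t)\|_H^2\le\int_0^t\langle g,w\rangle\diff s\le0$, so the solution is unique. The proof of Theorem~\ref{MainThm} applies to every subsequence, and hence all convergences obtained there, including \eqref{pointwise}, hold for the whole sequence.

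Equip $H\times V_B$ with the Hilbert norm $E^{1/2}$. The pair $(v,u)=(v,Kv)$ is weakly continuous, and its norm is continuous by \eqref{energy}. It is therefore strongly continuous.

Now let $s_\ell\to t$ in $[0,T]$. We have $\chi_{\bar s_\ell}f\to\chi_tf$ in $\F$ and $\chi_{\bar s_\ell}u_\ell\wconv\chi_tu$ in $L^2(0,T;V_B)$. By monotonicity,
\[
\int_0^{\bar s_\ell}\langle Av_\ell,v_\ell\rangle\diff s
\ge\int_0^{\bar s_\ell}\Bigl(\langle Av_\ell,v\rangle+\langle Av,v_\ell-v\rangle\Bigr)\diff s
\to\int_0^t\langle Av,v\rangle\diff s .
\]
Comparing \eqref{energydisc} at $t_n=\bar s_\ell$ with \eqref{energy}, and using $\lambda_\ell\to\lambda$ and \eqref{apriori}, we find
\[
\limsup_{\ell\to\infty}E(v_\ell(s_\ell),u_\ell(s_\ell))\le E(v(t),u(t)).
\]
Together with \eqref{pointwise}, this implies $(v_\ell,u_\ell)(s_\ell)\to(v,u)(t)$ strongly in $H\times V_B$. Since $s_\ell\to t$ was arbitrary, $[0,T]$ is compact, and $(v,u)$ is continuous, the convergence of $(v_\ell,u_\ell)$ is uniform. For $t\in[t_{n-1},t_n]$, the value $\hat v_\ell(t)$ is a convex combination of $v_\ell(t_{n-1})$ and $v_\ell(t_n)$. The uniform continuity of $v$ thus gives the assertion for $\hat v_\ell$.\qed
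\end{proof}

\end{document}
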